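# Exact Moduli of Continuity and Fast Points of Hermite Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact modulus of continuity of Hermite processes of every order $m$. On the scale $h^H(2\log(1/h))^{m/2}$ we prove a functional form of Lévy's theorem, compute the Hausdorff dimension of the fast points, and show that packing dimension decides which sets contain them. These results hold for every scale- and translation-covariant kernel in the $m$-th Wiener chaos, with no decay condition. For Hermite processes of even order this scale governs only the increases. We prove that the decreases have the smaller exact modulus $\kappa h^H(\log(1/h))^{1-H}$, and we find the dimension of the points where it is attained. The same constant gives the lower half of the law of the iterated logarithm. For the Rosenblatt process, $\kappa$ is obtained in closed form.

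## 1. Introduction

The *modulus of continuity* of a random process measures its largest increments over short intervals. Lévy (1937) showed that for Brownian motion it equals $(2h\log(1/h))^{1/2}$. Orey and Taylor (1974) showed that the *fast points*, where a fraction $\lambda$ of this modulus is attained, form a set of Hausdorff dimension $1-\lambda^2$. Both theorems have been extended to many Gaussian processes. To our knowledge, neither has been established for a Hermite process of order $m\ge2$.

Hermite processes are the limits of normalized sums of functionals of long-memory Gaussian sequences (Dobrushin and Major, 1979; Taqqu, 1979). Order one gives fractional Brownian motion and order two gives the Rosenblatt process. Their increments over intervals of length $h$ are known to be $O(h^H(\log(1/h))^{m/2})$, where $H$ is the index of self-similarity. We ask: *is this bound exact, with what constant, and at how many points is it attained?*

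There are two obstacles. A lower bound requires polynomially many rare events to be almost independent, and in a higher chaos this does not follow from small covariances. In addition, when $m$ is even the two tails of an increment have different orders. The usual large deviation theory of Wiener chaos then gives only the value zero for the downward modulus.

For Brownian motion, functional versions of the two classical theorems are due to Mueller (1981) and to Deheuvels and Mason (1998). Khoshnevisan, Peres and Xiao (2000) related fast points to packing dimension. See Khoshnevisan and Shi (2000) for fractional Brownian motion, and Lee and Zhang (2026) for recent work on Gaussian fields.

For Hermite processes, Mori and Oodaira (1986) proved the functional law of the iterated logarithm (LIL), and Basse-O'Connor and Weber (2016) found the optimal variation gauge. Upper bounds on the modulus appear in Viens and Vizcarra (2007), Shieh and Xiao (2010) and Loosveldt (2023). Ayache (2020) bounded the local oscillations from below. The closest result is that of Daw and Loosveldt (2022), who showed by wavelet methods that the generalized Rosenblatt process has rapid points, of order $h^H\log(1/h)$.

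We obtain three groups of results for such a process $Z$.

First, the rescaled increments fill out a deterministic compact set of functions (Theorem 3.1). In particular,
$$\lim_{h\downarrow0}\ \sup_{0\le s\le1}\frac{|Z_{s+h}-Z_s|}{h^H(2\log(1/h))^{m/2}}=\Lambda\quad\text{a.s.},$$
where $\Lambda$ is the LIL constant.

Second, the points where the fraction $\lambda$ of this modulus is attained have dimension $1-\lambda^{2/m}$ (Theorem 3.2 and Corollary 3.3).

Third, for Hermite processes of even order,
$$\lim_{h\downarrow0}\ \sup_{0\le s\le1}\frac{Z_s-Z_{s+h}}{h^H(\log(1/h))^{1-H}}=\kappa\in(0,\infty)\quad\text{a.s.}$$
The corresponding fast points have dimension $1-\lambda^{1/(1-H)}$, and $\kappa$ is also the constant in a lower LIL (Theorems 3.4–3.6). Since $1-H<1/2$, the largest decreases are of smaller order even than those of fractional Brownian motion with the same covariance.

The method builds on the proof of the weighted functional LIL by Moldavskaya (2026). That proof avoids decorrelating events in a higher chaos. It establishes recurrence of finitely many dilated Gaussian coordinates, and transfers it to the process by finite-rank approximation and a small-kernel estimate. We use this scheme with translations as well as dilations. With compactly supported coordinates, distant translates are exactly independent, so no rate of approximation is needed. The dimension arguments then follow Orey–Taylor and Khoshnevisan–Peres–Xiao.

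For the decreases we add two ideas from constructive field theory. The variational method of Barashkov and Gubinelli (2020) gives a bound on $\log\mathbb Ee^{-Z_T}$ that is linear in $T$. Reflection positivity (see Fröhlich, Israel, Lieb and Simon, 1978) makes this function convex, as in the argument of Guerra (1972).

**Table 1.** Comparison with related results.

| Reference | Existing result | Result obtained here |
|---|---|---|
| Lévy; Orey–Taylor; Khoshnevisan–Shi | Exact modulus and fast points for $m=1$ | All orders $m$ |
| Shieh–Xiao; Loosveldt | Upper bound on the modulus | Matching lower bound and constant |
| Daw–Loosveldt | Rapid points exist for $m=2$ | Constant, dimension and hitting criterion |
| Mori–Oodaira; Moldavskaya | Functional LIL; for even $m$ its lower endpoint is $0$ | Uniform law in time; exact lower LIL for even $m$ |

Sections 2 and 3 contain the assumptions and the results. Section 4 carries out the finite-rank reduction, Section 5 proves the upper bounds, and Section 6 proves the lower bounds. Section 7 treats even order. Sections 8 and 9 give numerical values and concluding remarks. Auxiliary estimates are in the Appendix.

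## 2. Assumptions and notation

Let $W$ be an isonormal process over $\mathfrak H=L^2(\mathbb R)$. We write $I_q(\cdot;W)$, or $I_q$, for the multiple Wiener integral, so that $\mathbb EI_q(f)^2=q!\|f\|^2$ for symmetric $f$. For $s\in\mathbb R$ and $h>0$ put
$$(U_{s,h}e)(x)=h^{-1/2}e\big((x-s)/h\big),\qquad W_{s,h}=W\circ U_{s,h}.$$
Each $W_{s,h}$ is again isonormal. We study $Z_t=I_m(Q_t)$, $t\in\mathbb R$, where $m\ge1$ and $Q_t\in\mathfrak H^{\odot m}$.

**(A1)** (Covariant kernel). We have $m!\|Q_1\|^2=1$ and, for some $H\in(0,1)$,
$$Q_{s+ht}-Q_s=h^HU_{s,h}^{\otimes m}Q_t\qquad(s,t\in\mathbb R,\ h>0).$$

**(A2)** (Hermite kernel). We have $H\in(1/2,1)$ and
$$Q_t=b\int_0^tk_y^{\otimes m}\,dy,\qquad k_y(x)=\mathrm B(\beta,\alpha)^{-1/2}(y-x)_+^{\beta-1},$$
where $\mathrm B$ is the beta function and
$$\alpha=\frac{2(1-H)}m,\qquad\beta=\frac{1-\alpha}2,\qquad b=\Big(\frac{H(2H-1)}{m!}\Big)^{1/2}.$$

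Under (A2), $m\alpha<1$ and $\int k_yk_{y'}\,dx=|y-y'|^{-\alpha}$. Hence, for bounded compactly supported $\varphi$ and $1\le q\le m$,
$$\Big\|\int\varphi(y)k_y^{\otimes q}\,dy\Big\|^2=\iint\varphi(y)\varphi(y')|y-y'|^{-q\alpha}\,dy\,dy'.\tag{2.1}$$
Since $k_{s+hy}=h^{-\alpha/2}U_{s,h}k_y$, (A2) implies (A1). Assumption (A1) also covers the generalized Hermite processes of Bai and Taqqu (2014).

We use hypercontractivity (Janson, 1997): if $F$ lies in the $q$-th chaos and $p\ge2$, then
$$\|F\|_p\le p^{q/2}\|F\|_2,\qquad\text{and so}\qquad\mathbb P\big(|F|>e\,p^{q/2}\|F\|_2\big)\le e^{-p}.\tag{2.2}$$
Under (A1), $Z$ is $H$-self-similar with stationary increments. By (2.2) and Kolmogorov's criterion, we may take its paths locally Hölder of every order less than $H$.

For $0<h<1$ write $\ell=\ell(h)=\log(1/h)$, and define elements of $C[0,1]$ by
$$\Delta_{s,h}(t)=h^{-H}(Z_{s+ht}-Z_s)=I_m(Q_t;W_{s,h}),\qquad Y_{s,h}=\frac{\Delta_{s,h}}{(2\ell)^{m/2}}.$$
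Put $\Phi(\xi)(t)=\langle Q_t,\xi^{\otimes m}\rangle$ and
$$\mathcal K=\{\Phi(\xi):\|\xi\|\le1\},\qquad\mathcal K_r=r^{m/2}\mathcal K=\{\Phi(\xi):\|\xi\|^2\le r\}.$$
The set $\mathcal K$ is compact (Lemma 10.2). Let
$$\Lambda=\max_{f\in\mathcal K}|f(1)|,\qquad\Lambda_\pm=\max_{f\in\mathcal K}\pm f(1).$$
By polarization, $\Lambda>0$. Since $Q_t=t^HU_{0,t}^{\otimes m}Q_1$, we also have $\Lambda=\max_{f\in\mathcal K}\|f\|_\infty$.

We write $\dim_{\rm H}$, $\dim_{\rm P}$ and $\overline{\dim}_{\rm B}$ for Hausdorff, packing and upper box dimension, and $\mathcal H^d$ for Hausdorff measure. Recall that $\dim_{\rm P}E$ is the infimum of $\sup_i\overline{\dim}_{\rm B}E_i$ over countable covers $(E_i)$ of $E$ (Falconer, 2003).

## 3. Main results

The first two theorems and their corollary require only (A1).

**Theorem 3.1** (Functional modulus of continuity). *Almost surely, the set $\{Y_{s,h}:0\le s\le1\}$ converges to $\mathcal K$ in the Hausdorff distance as $h\downarrow0$.*

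Let $\operatorname{Cl}(s)$ be the set of cluster points of $Y_{s,h}$ as $h\downarrow0$, and put
$$B_r=\{s\in[0,1]:\operatorname{dist}(Y_{s,h},\mathcal K_r)\not\to0\},\qquad F_r=\{s\in[0,1]\setminus B_r:\operatorname{Cl}(s)=\mathcal K_r\}.$$

**Theorem 3.2** (Functional fast points).

(a) *Almost surely, for all $r\in[0,1]$, we have $\dim_{\rm H}F_r=1-r$ and $\dim_{\rm H}B_r\le1-r$. If $r>0$, then $\mathcal H^{1-r}(F_r)=\infty$.*

(b) *For each nonempty compact $E\subset[0,1]$, almost surely the closure of $\bigcup_{s\in E}\operatorname{Cl}(s)$ equals $\mathcal K_{\dim_{\rm P}E}$.*

**Corollary 3.3** (Exact constant and dimension). *Let $w(h)=h^H(2\ell)^{m/2}$. Almost surely,*
$$\lim_{h\downarrow0}\sup_{0\le s\le1}\frac{|Z_{s+h}-Z_s|}{w(h)}=\lim_{h\downarrow0}\sup_{0\le s\le1}\sup_{0\le u\le h}\frac{|Z_{s+u}-Z_s|}{w(h)}=\Lambda,$$
*and, for all $\lambda\in(0,1]$,*
$$\dim_{\rm H}\Big\{s\in[0,1]:\limsup_{h\downarrow0}\frac{|Z_{s+h}-Z_s|}{w(h)}=\lambda\Lambda\Big\}=1-\lambda^{2/m}.$$
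*For each nonempty compact $E\subset[0,1]$, almost surely*
$$\sup_{s\in E}\limsup_{h\downarrow0}\frac{|Z_{s+h}-Z_s|}{w(h)}=\Lambda(\dim_{\rm P}E)^{m/2}.$$
*The same statements hold for $\pm(Z_{s+h}-Z_s)$, with $\Lambda_\pm$ in place of $\Lambda$, whenever $\Lambda_\pm>0$.*

For odd $m$ we have $\Lambda_+=\Lambda_-=\Lambda$. Under (A2), $\Phi(\xi)(t)=b\int_0^t\langle k_y,\xi\rangle^m\,dy$ for $\xi\in C_c^\infty$. Thus, for even $m$, the set $\mathcal K$ consists of nondecreasing functions and $\Lambda_-=0$. *In the remaining results we assume (A2) with $m$ even.*

**Theorem 3.4** (Lower tail). *We have*
$$\mathfrak p:=\sup_{\theta>0}\frac{\log\mathbb Ee^{-\theta Z_1}}{\theta^{1/H}}=\lim_{\theta\to\infty}\frac{\log\mathbb Ee^{-\theta Z_1}}{\theta^{1/H}}\in(0,\infty).$$
*Put $\kappa=\mathfrak p^HH^{-H}(1-H)^{-(1-H)}$. Then*
$$\log\mathbb P(Z_1\le-x)\le-(x/\kappa)^{1/(1-H)}\qquad(x>0),\tag{3.1}$$
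*and the two sides are asymptotically equivalent as $x\to\infty$. For $m=2$,*
$$\kappa=\frac{\sqrt{8H(2H-1)}\;\Gamma(H)\cos(\pi H/2)}{(1-H)^{1-H}\,\big(2H\,|\sin(\pi/H)|\big)^{H}}.\tag{3.2}$$

**Theorem 3.5** (Exact downward modulus). *Let $D_{s,h}=(Z_s-Z_{s+h})_+/(h^H\ell^{1-H})$. Almost surely,*
$$\lim_{h\downarrow0}\sup_{0\le s\le1}D_{s,h}=\kappa,$$
*and, for all $\lambda\in(0,1]$,*
$$\dim_{\rm H}\Big\{s\in[0,1]:\limsup_{h\downarrow0}D_{s,h}=\lambda\kappa\Big\}=1-\lambda^{1/(1-H)}.$$
*For each nonempty compact $E\subset[0,1]$, almost surely*
$$\sup_{s\in E}\limsup_{h\downarrow0}D_{s,h}=\kappa(\dim_{\rm P}E)^{1-H}.$$

**Theorem 3.6** (Lower LIL). *Almost surely, both as $t\to\infty$ and as $t\downarrow0$,*
$$\liminf\frac{Z_t}{t^H(\log|\log t|)^{1-H}}=-\kappa.$$

**Corollary 3.7** (Partial sums). *Let $(X_n)$ be standard fractional Gaussian noise with Hurst index $1-\alpha/2$. Let $G=\sum_{q\ge m}(J_q/q!)H_q$ be square integrable for the Gaussian measure, where the $H_q$ are the Hermite polynomials and $J_m>0$. Put $S_n=\sum_{t\le n}G(X_t)$ and $A_n^2=\operatorname{Var}S_n$. Then*
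$$\liminf_{n\to\infty}\frac{S_n}{A_n(\log\log n)^{1-H}}=-\kappa\quad\text{a.s.}$$

## 4. Reduction to finitely many coordinates

We first isolate the properties shared by the two scales.

**Definition 4.1.** Let $\nu>0$. Let $\mathcal C$ be a compact subset of a separable Banach space that contains a nonzero point and satisfies $c\,\mathcal C\subset\mathcal C$ for $0\le c\le1$. Put $\mathcal C_r=r^\nu\mathcal C$. A family $V_{s,h}$, $s\in[0,1]$, $h\in(0,1)$, is *$(\mathcal C,\nu)$-regular* if the following hold for all $r,\eta,A>0$ and $\varepsilon\in(0,1)$, as $h\downarrow0$ and uniformly in $s$.

- **(R1)** $\mathbb P(\operatorname{dist}(V_{s,h},\mathcal C_r)>\eta)\le h^{r+o(1)}$.
- **(R2)** $\mathbb P(\|V_{s,h}-f\|<\eta)\ge h^{r+o(1)}$ for each $f\in\mathcal C_r$.
- **(R3)** There is $\widetilde V_{s,h}$, depending only on the noise in $[s-h^{1-\varepsilon},s+h^{1-\varepsilon}]$, such that $\mathbb P(\|V_{s,h}-\widetilde V_{s,h}\|>\eta)\le h^A$ for small $h$.
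- **(R4)** Almost surely $V$ is continuous in $(s,h)$, and
$$\sup\big\{\|V_{s,h}-V_{s',h'}\|:s,s'\in[0,1],\ |s-s'|\le h^{1+\varepsilon},\ |h-h'|\le h^{1+\varepsilon}\big\}\to0.$$

The map $r\mapsto\mathcal C_r$ is strictly increasing and continuous in the Hausdorff distance.

**Lemma 4.2.** *For every $\nu>0$, the family $\Delta_{s,h}/\ell^\nu$ satisfies (R4).*

*Proof.* The path is Hölder of order $H-\delta$ on $[0,2]$. So the functions $Z_{s+h\cdot}-Z_s$ and $Z_{s'+h'\cdot}-Z_{s'}$ are $O(h^{H-\delta})$ and differ by $O(h^{(1+\varepsilon)(H-\delta)})$. The ratio of their normalizations is $1+O(h^\varepsilon)$. The supremum in (R4) is therefore $O(h^{\varepsilon H-2\delta})$. Take $\delta<\varepsilon H/2$. ∎

Fix an orthonormal basis $e_1,e_2,\dots$ of $\mathfrak H$ consisting of functions in $C_c^\infty$. Let $P_N$ be the projection onto the span of the first $N$ of them.

**Proposition 4.3.** *Under (A1), the family $Y$ is $(\mathcal K,m/2)$-regular.*

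*Proof.* Property (R4) is Lemma 4.2. Put
$$Y^N_{s,h}(t)=(2\ell)^{-m/2}I_m(P_N^{\otimes m}Q_t;W_{s,h}),\qquad R_t=Q_t-P_N^{\otimes m}Q_t.$$
The set $\{Q_t:0\le t\le1\}$ is compact, so $\delta_N:=\sup_{0\le t\le1}\|R_t\|\to0$. Moreover,
$$\|R_t-R_{t'}\|\le\min\{2\delta_N,|t-t'|^H\}\le(2\delta_N)^{1/2}|t-t'|^{H/2}.$$
Apply Lemma 10.1 with $p=A\ell$. It shows that, given $\eta$ and $A$, for all large $N$ and small $h$,
$$\mathbb P\big(\|Y_{s,h}-Y^N_{s,h}\|_\infty>\eta\big)\le h^A.\tag{4.1}$$
The variable $Y^N_{s,h}$ depends only on the noise in $[s-C_Nh,s+C_Nh]$. This proves (R3).

Let $\zeta=\sum_{i\le N}W_{s,h}(e_i)e_i$, a standard Gaussian vector in the range of $P_N$. The integral defining $Y^N$ is a polynomial in $\zeta$. Its coefficients are bounded in $t$, and its part of degree $m$ is $\Phi(\zeta)(t)$. Hence, for fixed $N$ and uniformly on $\{\|\zeta\|\le C\sqrt\ell\}$,
$$Y^N_{s,h}=\Phi\big(\zeta/\sqrt{2\ell}\big)+o(1).\tag{4.2}$$
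Since $\mathbb P(\|\zeta\|^2>2r\ell)=h^{r+o(1)}$, (R1) follows from (4.2) and from (4.1) with $A=r+1$ and $\eta/2$ in place of $\eta$.

For (R2), let $f=\Phi(\xi)$ with $\|\xi\|^2\le r$. Choose $N$ so that $\|\Phi(P_N\xi)-f\|_\infty<\eta/3$ and (4.1) holds with $\eta/3$ and $A=r+1$. The event $\|\zeta-\sqrt{2\ell}\,P_N\xi\|\le1$ has probability at least
$$c_N\exp\big\{-(\sqrt{2r\ell}+1)^2/2\big\}=h^{r+o(1)}.$$
On this event, (4.2) gives $\|Y^N_{s,h}-\Phi(P_N\xi)\|_\infty<\eta/3$ for small $h$. Subtracting the probability in (4.1) proves (R2). ∎

Properties (R1) and (R2) for $Y$ are a form of the large deviation principle for Wiener chaos (Borell, 1978; Ledoux, 1990). The proof above gives (R3) at the same time.

## 5. Upper bound

In this section and the next, $V$ is any $(\mathcal C,\nu)$-regular family. The sets $\operatorname{Cl}(s)$, $B_r$ and $F_r$ are defined with $V$ and $\mathcal C_r$ in place of $Y$ and $\mathcal K_r$.

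Given $\varepsilon\in(0,1)$, we use the scales $h_n=n^{-1/(2\varepsilon)}$. For large $n$ we have $h_n-h_{n+1}\le h_n^{1+\varepsilon}$, and $\sum_nh_n^a<\infty$ whenever $a>2\varepsilon$.

**Lemma 5.1.**

(a) *If $E\subset[0,1]$ and $\overline{\dim}_{\rm B}E<r$, then $\sup_{s\in E}\operatorname{dist}(V_{s,h},\mathcal C_r)\to0$ almost surely.*

(b) *Almost surely, $\dim_{\rm H}B_r\le1-r$ for all $r\in[0,1]$.*

*Proof.* Fix $\eta>0$. Call a point $s$ *$n$-bad* if $\operatorname{dist}(V_{s,h_n},\mathcal C_r)>\eta$.

(a) Choose $d$ and $\varepsilon$ with $\overline{\dim}_{\rm B}E<d$ and $(1+\varepsilon)d+2\varepsilon<r$. For large $n$, the set $E$ has an $h_n^{1+\varepsilon}$-net with at most $h_n^{-(1+\varepsilon)d}$ points. By (R1) and Borel–Cantelli, eventually no point of this net is $n$-bad. By (R4), the upper limit in question is at most $\eta$. Let $\eta\downarrow0$ along a sequence.

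(b) Fix $r\in(0,1]$ and $\sigma>1-r$. Choose $\varepsilon$ with $\sigma(1+\varepsilon)>1-r+3\varepsilon$. Take an $h_n^{1+\varepsilon}$-net of $[0,1]$ with at most $2h_n^{-1-\varepsilon}$ points, and let $M_n$ be the number of its $n$-bad points. By (R1),
$$\sum_n\mathbb EM_n\,h_n^{\sigma(1+\varepsilon)}<\infty.$$
Suppose that $\limsup_{h\downarrow0}\operatorname{dist}(V_{s,h},\mathcal C_r)>2\eta$. By (R4), $s$ lies within $h_n^{1+\varepsilon}$ of an $n$-bad net point for infinitely many $n$. The set of such $s$ thus has $\mathcal H^\sigma$-measure zero almost surely.

This proves the claim for all rational $r\in(0,1]$ simultaneously. For other $r$, use that $B_r$ is the union of the sets $B_{r'}$ over rational $r'>r$. ∎

## 6. Lower bound and the functional theorems

**Lemma 6.1** (Recurrence among translates). *Let $r,\eta,A>0$, $\varepsilon\in(0,1)$ and $f\in\mathcal C_r$. For all small $h$, every $3h^{1-\varepsilon}$-separated set $S\subset[0,1]$ with $|S|\ge h^{-r-\varepsilon}$ satisfies*
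$$\mathbb P\Big(\min_{s\in S}\|V_{s,h}-f\|\ge\eta\Big)\le h^A.$$

*Proof.* Take $\widetilde V$ from (R3), with error $\eta/3$ and exponent $A+r+2$. By (R2), each event $\{\|\widetilde V_{s,h}-f\|<2\eta/3\}$ has probability at least $h^{r+\varepsilon/2}$ for small $h$. For $s\in S$ these events depend on disjoint parts of the noise, so they are independent. Since $|S|\le h^{-1}$, the required probability is at most
$$\exp(-h^{-\varepsilon/2})+h^{A+r+1}\le h^A.\qquad∎$$

**Lemma 6.2** (Uniform density). *Almost surely the following holds for all $r\in(0,1)$, $f\in\mathcal C_r$, $\eta>0$ and $d\in(0,1-r)$. For all small $h$, every subinterval of $[0,1]$ of length $h^d$ contains a point $s$ with $\|V_{s,h}-f\|<\eta$.*

*Proof.* By increasing $r$ and $d$ slightly, it suffices to treat rational $r,d,\eta$ and $f$ in a countable dense subset of $\mathcal C_r$. Choose $\varepsilon$ with $d+r+2\varepsilon<1$.

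Divide $[0,1]$ into $\lceil4h_n^{-d}\rceil$ equal cells. For large $n$, each cell contains a $3h_n^{1-\varepsilon}$-separated set of at least $h_n^{-r-\varepsilon}$ points. Apply Lemma 6.1 with $A=4$ and use Borel–Cantelli. Eventually every cell contains a point $s$ with $\|V_{s,h_n}-f\|<\eta/2$.

If $h_{n+1}\le h\le h_n$ and $n$ is large, every interval of length $h^d$ contains a cell. Now apply (R4). ∎

**Proposition 6.3.** *The conclusions of Theorems 3.1 and 3.2 hold for every $(\mathcal C,\nu)$-regular family, with $\mathcal C_r$ in place of $\mathcal K_r$.*

*Proof. Hausdorff convergence.* Apply Lemma 5.1(a) with $E=[0,1]$ and let $r\downarrow1$. This gives $\sup_s\operatorname{dist}(V_{s,h},\mathcal C)\to0$, and in particular $B_1=\varnothing$. For the opposite inclusion, apply Lemma 6.2 to a finite $\eta$-net of $\mathcal C_r$, and let $\eta\downarrow0$ and $r\uparrow1$.

*Dimension.* Fix a path for which Lemma 5.1(b), Lemma 6.2, (R4) and $B_1=\varnothing$ all hold. Since $F_r\subset B_{r'}$ for $r'<r$, we have $\dim_{\rm H}F_r\le1-r$. The set $B_0=\bigcup_kB_{1/k}$ is Lebesgue null, so $F_0$ has full measure.

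Let $r\in(0,1]$. Choose $r_k\in(0,r)$ and $f_k\in\mathcal C_{r_k}$ so that every point of $\mathcal C_r$ is a subsequential limit of $(f_k)$. Choose $d_k\in(1-r,1-r_k)$ and $\varepsilon_k\in(0,1)$ with $(1+\varepsilon_k)(1-r)<d_k$.

We construct nested families of closed intervals. Those of level $k$ will have length $\delta_k$ and mass $\mu_k$. Level zero is $[0,1]$, with $\delta_0=\mu_0=1$. Given level $k-1$, take a small scale $u_k<1/k$ and put
$$\rho_k=u_k^{d_k},\qquad\delta_k=u_k^{1+\varepsilon_k},\qquad N_k=\lfloor\delta_{k-1}/(3\rho_k)\rfloor.$$
Cut $N_k$ consecutive pieces of length $3\rho_k$ from each interval of level $k-1$. By Lemma 6.2, the first third of each piece contains a point $s$ with $\|V_{s,u_k}-f_k\|<1/k$. Keep $[s,s+\delta_k]$ and give it mass $\mu_k=\mu_{k-1}/N_k$.

The intervals kept are separated by gaps of length at least $\rho_k$. If $u_k$ is small enough, then (R4) gives $\|V_{s',u_k}-f_k\|<2/k$ for all $s'$ in these intervals. Again for $u_k$ small enough,
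$$\mu_k\le4\mu_{k-1}\rho_k/\delta_{k-1}\le\delta_k^{1-r}/k,$$
by the choice of $\varepsilon_k$.

Let $\mu$ be the resulting probability measure on the limiting Cantor set. An interval $I$ with $\delta_k\le|I|<\delta_{k-1}$, $k\ge2$, meets at most $1+|I|/\rho_k$ intervals of level $k$. Therefore
$$\mu(I)\le\mu_k+\frac{4\mu_{k-1}|I|}{\delta_{k-1}}\le\frac5{k-1}|I|^{1-r}.$$
So sets of finite $\mathcal H^{1-r}$-measure are $\mu$-null. Each $B_{r'}$ with $r'>r$ is empty or has dimension less than $1-r$. Hence $\mu(B_r)=0$.

Every point $s$ of the Cantor set satisfies $\operatorname{Cl}(s)\supset\mathcal C_r$. Thus $\mu$ is carried by $F_r$, and $\mathcal H^{1-r}(F_r)=\infty$.

*Packing dimension.* If $r>\dim_{\rm P}E$, cover $E$ by countably many sets of upper box dimension less than $r$. Lemma 5.1(a) shows that almost surely $E\cap B_r=\varnothing$. This gives one inclusion, and settles the case $\dim_{\rm P}E=0$.

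For the other inclusion, let $0<r<d<\dim_{\rm P}E$ and $f\in\mathcal C_r$. Remove from $E$ all open rational intervals $O$ with $\dim_{\rm P}(E\cap O)\le d$. By countable stability, the remaining compact set $E^*$ is nonempty, and $\overline{\dim}_{\rm B}(E^*\cap O)>d$ for every open rational interval $O$ meeting $E^*$.

Choose $\varepsilon$ with $(1-\varepsilon)d>r+\varepsilon$. For arbitrarily small $h$, the set $E^*\cap O$ contains a set $S$ as in Lemma 6.1. Hence, almost surely, each of the open sets
$$\{s:\|V_{s,h}-f\|<1/k\text{ for some }h<1/k\},\qquad k\ge1,$$
meets every such $E^*\cap O$, and so is dense in $E^*$. Baire's theorem gives a point $s\in E^*$ with $f\in\operatorname{Cl}(s)$. Finally, let $r\uparrow\dim_{\rm P}E$ along a sequence and let $f$ run through countable dense subsets of $\mathcal C_r$. ∎

*Proof of Theorems 3.1 and 3.2 and Corollary 3.3.* The theorems follow from Propositions 4.3 and 6.3.

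For the corollary, apply to $Y_{s,h}$ the Lipschitz, positively homogeneous functionals $|f(1)|$, $\|f\|_\infty$ and $\pm f(1)$. The statements about the modulus and about $E$ follow from Theorems 3.1 and 3.2(b). With $r=\lambda^{2/m}$, the level set in the corollary contains $F_r$ and is contained in $B_{r'}$ for every $r'<r$. Theorem 3.2(a) gives its dimension. ∎

## 7. The case of even order

Assume (A2) with $m$ even, and put
$$\Psi(T)=\log\mathbb Ee^{-Z_T}=\log\mathbb Ee^{-T^HZ_1},\qquad T\ge0.$$

### 7.1. The lower tail

We use the transport inequality of Talagrand (1996). Let $\gamma_N$ be the standard Gaussian measure on $\mathbb R^N$, and let $\mu$ be a probability measure with finite relative entropy $\operatorname{Ent}(\mu|\gamma_N)$. Then there is a pair $(g,v)$ with $g\sim\gamma_N$, $g+v\sim\mu$ and
$$\tfrac12\mathbb E|v|^2\le\operatorname{Ent}(\mu|\gamma_N).$$

For $I\subset\mathbb R$, write
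$$[u]_I^2=\iint_{I\times I}\frac{|u(y)-u(y')|^2}{|y-y'|^{1+2\beta}}\,dy\,dy'.$$

**Proposition 7.1** (Linear bound). *There is $C<\infty$ such that $\Psi(T)\le CT$ for all integers $T\ge1$.*

*Proof.* For $\xi\in C_c^\infty$, the function $u_\xi(y)=\langle k_y,\xi\rangle$ is continuous and square integrable, and $|\widehat u_\xi(\omega)|=c|\omega|^{-\beta}|\widehat\xi(\omega)|$. By Plancherel's theorem,
$$[u_\xi]_{\mathbb R}^2=C_0\|\xi\|^2,\tag{7.1}$$
where $C_0$ depends only on $\alpha$.

Let $g=(W(e_1),\dots,W(e_N))$ and put
$$k_y^N=\sum_{i\le N}u_{e_i}(y)e_i,\qquad\Theta_q(y)=I_q\big((k_y^N)^{\otimes q}\big),\qquad F(g)=b\int_0^T\Theta_m(y)\,dy.$$
Then $F(g)=I_m(P_N^{\otimes m}Q_T)$, which converges to $Z_T$ in $L^2$ as $N\to\infty$. By Fatou's lemma along a subsequence, it suffices to prove $\log\mathbb Ee^{-F(g)}\le CT$ uniformly in $N$.

The variable $\Theta_q(y)$ is the $q$-th Hermite polynomial, with variance parameter $\|k_y^N\|^2$, evaluated at $\sum_{i\le N}g_iu_{e_i}(y)$. Since $m$ is even, $F$ is a polynomial that is bounded below. Let $\mu$ have density proportional to $e^{-F}$ with respect to $\gamma_N$. Talagrand's inequality gives
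$$\log\mathbb Ee^{-F(g)}=-\int F\,d\mu-\operatorname{Ent}(\mu|\gamma_N)\le\mathbb E\Big[-F(g+v)-\tfrac12|v|^2\Big].\tag{7.2}$$

Put $u=\sum_{i\le N}v_iu_{e_i}$ and $L_j=[j,j+1]$. The binomial formula for Hermite polynomials gives
$$F(g+v)=F(g)+b\int_0^Tu^m+b\sum_{q=1}^{m-1}\binom mq\int_0^T\Theta_q\,u^{m-q}.$$
By (7.1), $|v|^2\ge C_0^{-1}\sum_{j<T}[u]_{L_j}^2$.

Since $m\alpha<1$, we can choose $\sigma_q$ with
$$\frac{q\alpha}2<\sigma_q<\frac{q\beta}{m-1}.$$
Apply Lemma 10.4 to each mixed term on each $L_j$, with a small $\delta$ depending only on $m$ and $H$. The terms $\delta([u]_{L_j}^2+\int_{L_j}u^m)$ are absorbed by $\frac12|v|^2+b\int_0^Tu^m$. In the notation of that lemma, we obtain for every $v$
$$-F(g+v)-\tfrac12|v|^2\le-F(g)+C\sum_{j=0}^{T-1}\sum_{q=1}^{m-1}\Big(1+\|\Theta_q\|_{\sigma_q,L_j}^{2m}\Big).\tag{7.3}$$

It remains to bound the moments on the right. For a dyadic interval $I$, the variable $\int\Theta_q\chi_I$ lies in the $q$-th chaos. Its kernel is a projection of $\int\chi_I(y)k_y^{\otimes q}\,dy$, so by (2.1) its $L^2$-norm is at most $C|I|^{1-q\alpha/2}$. Likewise $\|\int_{L_j}\Theta_q\|_2\le C$. By (2.2), for all large $p$,
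$$\mathbb E\|\Theta_q\|_{\sigma_q,L_j}^p\le C_p\sum_{n\ge0}2^n\,2^{-np(\sigma_q-q\alpha/2)}<\infty,$$
uniformly in $N$ and $j$. Since $\mathbb EF(g)=0$, (7.2) and (7.3) prove the proposition. ∎

It follows that $\mathbb Ee^{-\theta Z_1}<\infty$ for all $\theta\ge0$. Hence $\Psi$ is finite and continuous on $[0,\infty)$.

**Lemma 7.2** (Convexity). *The function $\Psi$ is convex.*

*Proof.* For bounded compactly supported $\varphi$, write $k(\varphi)=\int\varphi(y)k_y\,dy$. Let $\mathfrak H_0$ be the closed span of these vectors. Let $\mathfrak H_+$ be the closed span of those with $\varphi$ supported in $[0,\infty)$.

By (2.1), the formula $\mathsf Rk(\varphi)=k(\varphi(-\,\cdot))$ defines an isometric involution of $\mathfrak H_0$, which is therefore self-adjoint. If $\varphi$ is supported in $[0,\infty)$, then
$$\langle k(\varphi),\mathsf Rk(\varphi)\rangle=\iint\frac{\varphi(y)\varphi(y')}{(y+y')^\alpha}\,dy\,dy'=\frac1{\Gamma(\alpha)}\int_0^\infty z^{\alpha-1}\Big(\int\varphi(y)e^{-zy}\,dy\Big)^2dz\ge0.$$
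So the compression $\mathsf R_+$ of $\mathsf R$ to $\mathfrak H_+$ is a nonnegative operator.

Let $F=\sum_qI_q(f_q)$ be a square integrable functional of $W|_{\mathfrak H_+}$, and let $F^*$ be the same functional of $W\circ\mathsf R$. Then
$$\mathbb E[FF^*]=\sum_qq!\,\langle f_q,\mathsf R_+^{\otimes q}f_q\rangle\ge0.$$
Thus $(F,F')\mapsto\mathbb E[F'F^*]$ is a nonnegative symmetric bilinear form.

By Lemma 10.5, for $t\ge0$ the variable $Z_t$ is such a functional, and $Z_t^*=-Z_{-t}$. Apply the Cauchy–Schwarz inequality for this form to $e^{-Z_s}$ and $e^{-Z_t}$:
$$\big(\mathbb Ee^{-(Z_s-Z_{-t})}\big)^2\le\mathbb Ee^{-(Z_s-Z_{-s})}\;\mathbb Ee^{-(Z_t-Z_{-t})}.$$
By stationarity of increments, $2\Psi(s+t)\le\Psi(2s)+\Psi(2t)$. Continuity completes the proof. ∎

*Proof of Theorem 3.4.* Since $\Psi$ is convex and $\Psi(0)=0$, the ratio $\Psi(T)/T$ is nondecreasing. It is bounded by Proposition 7.1 and positive by Jensen's inequality. The substitution $\theta=T^H$ proves the first assertion. Markov's inequality then gives (3.1), because
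$$\sup_{\theta>0}\big(\theta x-\mathfrak p\theta^{1/H}\big)=(x/\kappa)^{1/(1-H)}.$$

For the matching lower bound, note that for every $\theta>0$,
$$T^{-1}\log\mathbb Ee^{-\theta Z_T}=T^{-1}\Psi(\theta^{1/H}T)\to\mathfrak p\theta^{1/H}.$$
Fix $\delta>0$, and choose $\theta$ at which the derivative of $\mathfrak p\theta^{1/H}$ equals $1+\delta$. Tilt $\mathbb P$ by the normalized density $e^{-\theta Z_T}$. The exponential Chebyshev inequality, applied at parameters slightly above and below $\theta$, shows that $-Z_T/T\to1+\delta$ in the tilted probability. Undoing the tilt on the event $1<-Z_T/T<1+2\delta$ gives
$$\liminf_{T\to\infty}\frac1T\log\mathbb P(Z_T\le-T)\ge\mathfrak p\theta^{1/H}-\theta(1+2\delta)=-\Big(\frac{1+\delta}\kappa\Big)^{1/(1-H)}-\theta\delta.$$
Let $\delta\downarrow0$ and use $\mathbb P(Z_T\le-T)=\mathbb P(Z_1\le-T^{1-H})$.

Now let $m=2$. Then $Z_1$ has the law of $b\sum_n\lambda_n(g_n^2-1)$, where the $g_n$ are independent standard normal variables and the $\lambda_n$ are the eigenvalues of the kernel $|y-y'|^{H-1}$ on $[0,1]$. It is known that
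$$\lambda_n\sim2\Gamma(H)\cos(\pi H/2)\,(\pi n)^{-H}$$
(Dostanić, 1998; see Veillette and Taqqu, 2013). Put $a=4b\,\Gamma(H)\cos(\pi H/2)$ and $\psi(z)=z-\log(1+z)$. The function $\psi$ is increasing, and finitely many eigenvalues contribute only $O(\theta)$. Hence, as $\theta\to\infty$,
$$\log\mathbb Ee^{-\theta Z_1}=\frac12\sum_n\psi(2b\theta\lambda_n)\sim\frac12\int_0^\infty\psi\big(a\theta(\pi x)^{-H}\big)\,dx=\frac{(a\theta)^{1/H}}{2\pi}\int_0^\infty\frac{z^{1-1/H}}{1+z}\,dz.$$
The last integral equals $\pi/|\sin(\pi/H)|$. So $\mathfrak p=a^{1/H}/(2|\sin(\pi/H)|)$, which gives (3.2). ∎

### 7.2. The downward laws

*Proof of Theorem 3.5.* We check that $D$ is $([0,\kappa],1-H)$-regular. The variable $D_{s,h}$ has the law of $(-Z_1)_+/\ell^{1-H}$. By Theorem 3.4,
$$\mathbb P(D_{s,h}\ge x)=h^{(x/\kappa)^{1/(1-H)}+o(1)}\qquad(x>0).$$
The exponent is strictly increasing in $x$, so (R1) and (R2) follow. Lemma 4.2 gives (R4).

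For (R3), let $\widetilde D_{s,h}$ be obtained by replacing $Q_1$ with the truncated kernel $Q^{[R]}$ of Lemma 10.3, where $R=h^{-\varepsilon}$. It depends only on the noise in $[s-h^{1-\varepsilon},s+h^{1-\varepsilon}]$. The error has $L^2$-norm $O(h^{c\varepsilon})$ in the $m$-th chaos, so (2.2) with $p=A\ell$ gives (R3).

Proposition 6.3 now applies, and the theorem follows as Corollary 3.3 did. ∎

*Proof of Theorem 3.6.* Put $L(t)=\log|\log t|$ and $t_k=\exp(\pm k^\gamma)$, with the sign chosen according to the limit considered. Then $L(t_k)=\gamma\log k$.

First let $\gamma<1$ and $a>\kappa\gamma^{H-1}$. By (3.1), the probabilities $\mathbb P(Z_{t_k}\le-at_k^HL(t_k)^{1-H})$ are summable. Also $|t_{k+1}-t_k|\le Ck^{\gamma-1}t_k$. By scaling, stationarity of increments and Lemma 10.1, the oscillation of $Z$ between $t_k$ and $t_{k+1}$ exceeds $t_k^H$ with probability $O(k^{-p})$ for every $p$. Borel–Cantelli shows that the lower limit is at least $-a$. Letting $\gamma\uparrow1$ and $a\downarrow\kappa$ gives the bound $-\kappa$.

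Next let $\gamma>1$ and $0<a<\kappa\gamma^{H-1}$. Put $\widetilde Z_k=I_m(Q^{[k]};W_{0,t_k})$. This variable depends only on the noise in $\{t_k/k<|x|\le kt_k\}$. These sets are disjoint for large $k$, so the corresponding $\widetilde Z_k$ are independent. By Lemma 10.3 and (2.2),
$$\sum_k\mathbb P\big(|t_k^{-H}Z_{t_k}-\widetilde Z_k|>1\big)<\infty.$$
By Theorem 3.4, $\sum_k\mathbb P(Z_1\le-aL(t_k)^{1-H})=\infty$. Therefore
$$\sum_k\mathbb P\big(\widetilde Z_k\le1-aL(t_k)^{1-H}\big)=\infty.$$
The two Borel–Cantelli lemmas show that the lower limit is at most $-a$. Let $\gamma\downarrow1$ and $a\uparrow\kappa$. ∎

*Proof of Corollary 3.7.* Realize the noise as $X_n=\sigma^{-1}W\big(\int_{n-1}^nk_y\,dy\big)$, where $\sigma^2=\iint_{[0,1]^2}|y-y'|^{-\alpha}\,dy\,dy'$. Put $c=J_m/(m!\,b\,\sigma^m)$, and consider the centered stationary sequence $G(X_n)-c(Z_n-Z_{n-1})$. Its kernel in the $m$-th chaos is a constant multiple of
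$$\Big(\int_{n-1}^nk_y\,dy\Big)^{\otimes m}-\int_{n-1}^nk_y^{\otimes m}\,dy.$$
The inner product of two such kernels at lag $j$ is a signed sum of four terms, each equal to $j^{-m\alpha}(1+O(1/j))$. The leading parts cancel, leaving $O(j^{-m\alpha-1})$. The higher chaoses contribute a covariance $O(j^{-(m+1)\alpha})$.

Consequently $\operatorname{Var}(S_n-cZ_n)\le Cn^{2H'}$ for some $H'\in(1/2,H)$, and $A_n\sim cn^H$. Dyadic chaining in $L^2$, which converges because $H'>1/2$, gives
$$\mathbb E\max_{j\le n}|S_j-cZ_j|^2\le Cn^{2H'}.$$
By Borel–Cantelli along powers of two, $S_n-cZ_n=o(n^H)$ almost surely. By Lemma 10.1, the oscillation of $Z$ on $[n,n+1]$ is also $o(n^H)$ almost surely. Now apply Theorem 3.6. ∎

## 8. Numerical illustrations

Table 2 evaluates (3.2).

**Table 2.** The downward constant of the Rosenblatt process.

| $H$ | $\downarrow1/2$ | 0.6 | 0.7 | 0.8 | 0.9 | $\uparrow1$ |
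|---|---|---|---|---|---|---|
| $\kappa$ | $\sqrt2$ | 1.209 | 1.018 | 0.881 | 0.782 | $1/\sqrt2$ |

The two limits provide checks on the formula. As $H\downarrow1/2$, the process approaches Brownian motion, whose Lévy constant is $\sqrt2$. As $H\uparrow1$, it approaches $t(g^2-1)/\sqrt2$ with $g$ standard normal, whose slope has essential infimum $-1/\sqrt2$.

For $m=2$ and $H=0.9$, Moldavskaya (2026) reports the numerical value $\Lambda\approx0.702$. With this value, the largest increases of a Rosenblatt path are asymptotically about $1.40\,h^{0.9}\log(1/h)$. Its largest decreases are about $0.78\,h^{0.9}(\log(1/h))^{0.1}$.

## 9. Conclusion

The theorems of Lévy and of Orey and Taylor extend to every kernel satisfying (A1), with the same constant and the same limit set as in the LIL. For Hermite processes of odd order, this describes the extreme increments of both signs. For even order there is a second exact modulus, whose logarithmic exponent $1-H$ does not depend on the order.

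The reason is that a large increase can be produced by shifting finitely many Gaussian coordinates, whereas the decrease $Z_T\le-T$ has a cost proportional to the length $T$.

We have not evaluated $\kappa$ in closed form for $m\ge4$. There it is characterized as the smallest constant for which (3.1) holds. The downward laws are proved only for the Hermite kernel.

## 10. Appendix

**Lemma 10.1** (Small kernels). *Let $R_t\in\mathfrak H^{\odot m}$, $0\le t\le1$, satisfy $R_0=0$ and $\|R_t-R_{t'}\|\le\delta|t-t'|^a$, where $0<a\le1$. Let $M$ be the supremum norm of the continuous version of $I_m(R_t)$. There is $C=C(m,a)$ such that, for $p\ge2/a$,*
$$\|M\|_p\le C\delta p^{m/2},\qquad\mathbb P\big(M>eC\delta p^{m/2}\big)\le e^{-p}.$$

*Proof.* The variable $M$ is at most the sum over $n\ge0$ of the largest absolute increment across a dyadic interval of length $2^{-n}$. By (2.2), the $n$-th term has $L^p$-norm at most $2^{n/p}\sqrt{m!}\,p^{m/2}\delta\,2^{-na}$. Sum over $n$, using $1/p\le a/2$, and apply Markov's inequality. ∎

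**Lemma 10.2** (Compactness). *The set $\mathcal K$ is compact in $C[0,1]$.*

*Proof.* The map $\xi\mapsto\Phi(P_N\xi)$ is continuous from the unit ball, with its weak topology, to $C[0,1]$. It converges to $\Phi$ uniformly on the ball, since the error is at most $\sup_t\|Q_t-P_N^{\otimes m}Q_t\|$. So $\mathcal K$ is a continuous image of a weakly compact set. ∎

**Lemma 10.3** (Localization of the Hermite kernel). *Assume (A2). Let $Q^{[R]}$ be the restriction of $Q_1$ to $\{1/R<|x|\le R\}^m$. There are $c,C>0$ such that $\|Q_1-Q^{[R]}\|\le CR^{-c}$ for $R\ge2$.*

*Proof.* For a Borel set $B$,
$$\|Q_1\mathbf 1_{\{x_1\in B\}}\|^2=b^2\iint_{[0,1]^2}|y-y'|^{-(m-1)\alpha}\Big(\int_Bk_yk_{y'}\,dx\Big)\,dy\,dy'.$$
For $B=\{|x|>R\}$, the inner integral is at most $CR^{-\alpha}$.

For $B=[-1/R,1/R]$, take $0<a<\min\{\beta,1-m\alpha\}$. Hölder's inequality bounds the inner integral by
$$|B|^a\Big(\int(k_yk_{y'})^{1/(1-a)}\,dx\Big)^{1-a}=CR^{-a}|y-y'|^{-\alpha-a}.$$
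In both cases the remaining double integral is finite. Sum over the $m$ coordinates. ∎

For a dyadic interval $I$, let $\chi_I$ equal $1$ on its left half, $-1$ on its right half and $0$ elsewhere. For $L=[j,j+1]$ define
$$\|\Theta\|_{\sigma,L}=\Big|\int_L\Theta\Big|+\sup_{I\subset L\text{ dyadic}}|I|^{\sigma-1}\Big|\int\Theta\chi_I\Big|.$$

**Lemma 10.4** (Absorption of mixed terms). *Let $1\le q\le m-1$, $0<\sigma<q\beta/(m-1)$ and $\delta>0$. There is $C$ such that, for all continuous $\Theta$ and $u$ on $L$,*
$$\Big|\int_L\Theta\,u^{m-q}\Big|\le\delta\Big([u]_L^2+\int_L|u|^m\Big)+C\big(1+\|\Theta\|_{\sigma,L}^{2m}\big).$$

*Proof.* Put $a=q/(m-1)\le1$, $w=u^{m-q}$ and $M=[u]_L^2+\int_L|u|^m$. Parseval's identity for the Haar basis gives
$$\Big|\int_L\Theta w\Big|\le\|\Theta\|_{\sigma,L}\Big(\int_L|w|+\sum_{n\ge0}2^{n\sigma}\sum_{|I|=2^{-n}}\Big|\int w\chi_I\Big|\Big).$$
Let $\pi_n$ be the uniform probability measure on the union of the squares $I\times I$, over dyadic $I\subset L$ with $|I|=2^{-n}$. Both of its marginals are Lebesgue measure on $L$, and
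$$\sum_{|I|=2^{-n}}\Big|\int w\chi_I\Big|\le\int|w(y)-w(y')|\,d\pi_n,\qquad\int|u(y)-u(y')|^2\,d\pi_n\le2^{-2n\beta}[u]_L^2.$$
Furthermore,
$$|w(y)-w(y')|\le m\,|u(y)-u(y')|^a\big(|u(y)|+|u(y')|\big)^{m-q-a}.$$
Set
$$\tau=\frac a2+\frac{m-q-a}m=1-\frac q{2(m-1)}<1.$$
Hölder's inequality gives $\int|w(y)-w(y')|\,d\pi_n\le C2^{-na\beta}M^\tau$. Also $\int_L|w|\le M^{(m-q)/m}\le(1+M)^\tau$.

Since $\sigma<a\beta$, the series over $n$ converges, and
$$\Big|\int_L\Theta w\Big|\le C\|\Theta\|_{\sigma,L}(1+M)^\tau.$$
Young's inequality completes the proof, because $1/(1-\tau)\le2m$. ∎

**Lemma 10.5** (Reflection of the kernel). *In the notation of Lemma 7.2, for $t\ge0$ we have $Q_t\in\mathfrak H_+^{\odot m}$ and $\mathsf R^{\otimes m}Q_t=-Q_{-t}$.*

*Proof.* Let $k_y^\varepsilon$ be the average of $k_z$ over $z\in[y,y+\varepsilon]$. For $y\ne y'$, both $\langle k_y^\varepsilon,k_{y'}^\varepsilon\rangle$ and $\int k_y^\varepsilon k_{y'}\,dx$ tend to $|y-y'|^{-\alpha}$ as $\varepsilon\downarrow0$. Both are at most $C|y-y'|^{-\alpha}$, as one sees by treating $|y-y'|\ge2\varepsilon$ and $|y-y'|<2\varepsilon$ separately.

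Expand the squared norm and use dominated convergence, which applies because $m\alpha<1$. This gives
$$b\int_0^t(k_y^\varepsilon)^{\otimes m}\,dy\to Q_t\quad\text{in }\mathfrak H^{\otimes m}.$$
The left side lies in $\mathfrak H_+^{\odot m}$. Its image under $\mathsf R^{\otimes m}$ is the integral over $[-t,0]$ formed with averages over $[y-\varepsilon,y]$. By the same argument, this converges to $b\int_{-t}^0k_y^{\otimes m}\,dy=-Q_{-t}$. ∎
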